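# The matrix Airy determinant and Painlevé V by Gronwall's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Xu and Zhao expressed the asymptotics of the $2\times2$ matrix Airy determinant, and of the associated solution of the noncommutative Painlevé II equation, through Painlevé V. Their proof is a steepest descent analysis of a $4\times4$ Riemann–Hilbert problem. We give a proof by ordinary differential equations. When the endpoints coincide, the problem splits into scalar problems. As they separate, the exact equations are a small perturbation of Painlevé V on a bounded interval, so Gronwall's inequality applies. The argument works for matrices of any size and improves the error terms.

## 1. Introduction

Let $C=U\operatorname{diag}(\lambda_1,\dots,\lambda_r)U^*$, with $U$ unitary and $\lambda_j\in(-1,1)$. For $\vec s\in\mathbb R^r$, let $K$ be the operator on $L^2(\mathbb R_+,\mathbb C^r)$ with kernel $k(\xi+\eta)$, where
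$$k(\xi)=\big(c_{jl}\operatorname{Ai}(\xi+s_j+s_l)\big)_{j,l}.$$
Put $\mathcal F(\vec s)=\det(1-K^2)$, $\mathbf s=\operatorname{diag}(s_j)$ and $D=\sum_j\partial/\partial s_j$. Braces denote anticommutators.

Bertola and Cafasso [BC] showed that $\mathcal F$ is governed by the unique solution of
$$D^2\beta=4\{\mathbf s,\beta\}+8\beta^3$$
with $\beta\sim-k(0)$ as $\vec s\to+\infty$ in the direction $(1,\dots,1)$. The Hamiltonian $H_{II}$ is the solution of $DH_{II}=-2i\beta^2$ that vanishes in this limit.

**Previous results.** For $r=1$ the behaviour at $-\infty$ is the Ablowitz–Segur connection formula [SA], proved for instance in [DZ, BCLM].

For $r=2$ and $\vec s=(s+\tau/\sqrt{-s},\,s-\tau/\sqrt{-s})$, Du, Xu and Zhao [DXZ, Theorems 2 and 3] found the asymptotics of $D\ln\mathcal F$, $\beta$ and $H_{II}$ as $s\to-\infty$. They use a $4\times4$ Riemann–Hilbert problem, a Painlevé V global parametrix, a vanishing lemma, parabolic cylinder parametrices and a second-order small-norm expansion. A second steepest descent analysis gives the connection formulas for their Painlevé V functions [DXZ, Theorem 1]. I know of no other proof. They leave $r>2$ open. Liu, Yao and Zhang [LYZ] treat a different regime, for special $C$, also by steepest descent.

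### Results

Put $\kappa=\sqrt{-2s}$, $\rho_j=-\frac1{2\pi}\ln(1-\lambda_j^2)$, $\varrho=\operatorname{diag}(\rho_j)$, $\varepsilon_j=\operatorname{sgn}\lambda_j$, and
$$z_j=\varepsilon_j\sqrt{\rho_j}\,e^{i\phi_j},\qquad \phi_j=\tfrac23\kappa^3-\rho_j\ln(8\kappa^3)+\arg\Gamma(1+i\rho_j)-\tfrac\pi4. \tag{1}$$
Fix a real diagonal matrix $T$. The limiting system, in a variable $t$, is
$$\dot G_\pm=([T,\Pi]\mp iT)G_\pm,\quad G_\pm(0)=U,\qquad \Pi=\frac1t\int_0^t(A_++A_-),\quad A_\pm=G_\pm\varrho G_\pm^{-1}. \tag{2}$$

**Theorem A.** *System (2) has a unique solution on $\mathbb R$. It is real-analytic, and $G_\pm$ are unitary. Let $W=G_+\operatorname{diag}(z_j)G_-^{-1}$ and $\mathbf s=sI+tT/\kappa$. As $s\to-\infty$, uniformly for bounded $t\ge0$,*
$$\beta=-\frac{W+W^*}{\sqrt{2\kappa}}+O(\kappa^{-7/2}),\qquad H_{II}=i\kappa\Pi+O(\kappa^{-2}), \tag{3}$$
$$D\ln\mathcal F=4\kappa\operatorname{tr}\varrho+\kappa^{-2}\big(\operatorname{Im}\operatorname{tr}W^2-3\operatorname{tr}\varrho^2-2t\operatorname{tr}T\Pi\big)+O(\kappa^{-5}), \tag{4}$$
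$$\ln\mathcal F(\vec s)=\ln\mathcal F(s,\dots,s)+2\int_0^t\operatorname{tr}T\Pi+O(\kappa^{-3}). \tag{5}$$

The setting of [DXZ] is $r=2$, $T=\sigma_3$, $t=\sqrt2\tau$, with
$$U=\begin{pmatrix}\omega&\nu\\-\nu&\bar\omega\end{pmatrix},\quad \nu=\sqrt{1-|\omega|^2},\qquad \alpha=\tfrac i2(\rho_1-\rho_2),\qquad x=4it=4\sqrt2\,i\tau .$$
The matrices $V_0=e^{-x\sigma_3/4}G_-$ and $V_1=e^{-x\sigma_3/4}G_+$ lie in $SU(2)$. Write $(f_j,g_j)$ for the first row of $V_j$, and set
$$\begin{gathered}
v=2\alpha|g_0|^2,\qquad y=\frac{g_0}{\bar f_0},\qquad u=\frac{f_1g_1}{f_0g_0},\qquad \hat u=f_0\bar f_1+\bar g_0g_1,\\
H_V=\alpha-v-\frac{v(v-2\alpha)(u-1)^2}{xu}.
\end{gathered} \tag{6}$$
Section 5 shows that these are exactly the functions of [DXZ]. In particular they solve the Painlevé V system
$$\begin{gathered}
xu_x=-xu-2(v-\alpha)(u-1)^2,\qquad xv_x=v(v-2\alpha)(u-u^{-1}),\\
xy_x/y=(v-2\alpha)(u-1)-v(1-u^{-1}).
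\end{gathered} \tag{7}$$
If $\alpha=0$ or $|\omega|\in\{0,1\}$, then simply $V_0=U$ and $V_1=e^{-x\sigma_3/2}U$. For $|\omega|\in\{0,1\}$, the terms containing $u$ in $H_V$ and in Theorem B are read as $0$.

**Theorem B** (the main theorems of [DXZ]). *Let $\mathcal K=|\hat u|^2$ and $d_j=2\phi_j-\frac\pi2+2(-1)^j\arg\hat u$. If $\alpha\ne0$, then $\mathcal K=1+\frac{x}{4\alpha^2}(H_V-\alpha+v)$. As $s\to-\infty$, uniformly for bounded $\tau\geq 0$,*
$$\begin{aligned}
D\ln\mathcal F={}&4\sqrt2(\rho_1+\rho_2)\sqrt{-s}+\frac{3(\rho_1^2+\rho_2^2)}{2s}-\frac1{2s}\Big[\mathcal K(\rho_1\cos d_1+\rho_2\cos d_2)\\
&+2(\mathcal K-1)\varepsilon_1\varepsilon_2\sqrt{\rho_1\rho_2}\cos\frac{d_1+d_2}2+2xH_V\Big]+O(|s|^{-5/2}).
\end{aligned} \tag{8}$$
*Up to $O(|s|^{-7/4})$, the Hermitian matrix $\beta$ has entries*
$$\begin{gathered}
\beta_{11}=-\sqrt{2/\kappa}\,\operatorname{Re}(f_1\bar f_0z_1+g_1\bar g_0z_2),\qquad
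\beta_{22}=-\sqrt{2/\kappa}\,\operatorname{Re}(\bar g_1g_0z_1+\bar f_1f_0z_2),\\
\beta_{12}=(2\kappa)^{-1/2}e^{x/2}\big(f_1g_0(z_1-\bar z_2)+f_0g_1(\bar z_1-z_2)\big).
\end{gathered}$$
*Up to $O(|s|^{-1})$, the anti-Hermitian matrix $H_{II}$ has entries*
$$(H_{II})_{jj}=\kappa\big(i(\rho_1+\rho_2)-2(-1)^jH_V\big),\qquad (H_{II})_{12}=\frac{2\kappa}{x}e^{x/2}y(v-2\alpha)(1-u).$$

The errors in [DXZ] are $O(|s|^{-7/4})$ for $D\ln\mathcal F$ and $O(|s|^{-1})$ for $\beta$ and $H_{II}$. In their notation, $D$ is written $\partial_s$, and $a_0=-\bar g_0$, $b_1=\bar f_1$, $z_j=i\varepsilon_jk_j$. Theorem B corrects four slips in their printed statements.

- The term $2xH_V$ is printed with a minus sign, although their proof gives a plus. For $U=I$, expanding $\sum4\rho_j\sqrt{-2s_j}$ confirms the plus.
- The signs $\varepsilon_j$ are omitted. They are needed because $\beta$ is odd in $C$.
- The entries $\beta_{11}$ and $\beta_{12}$ are printed with the opposite overall sign, as the case $\tau=0$ shows.
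- For $\alpha=0$ one must still take $\mathcal K=|\hat u|^2$ rather than $1$. Otherwise the result for $C=\lambda I$ would depend on $\omega$.

We also recover their description of the Painlevé V functions.

**Theorem C** ([DXZ, Theorem 1]). *Let $\alpha\neq0$ and $0<|\omega|<1$. The functions (6) are analytic on $i\mathbb R$, and $v,H_V$ are imaginary there. At $x=0$ we have $u=\hat u=1$, $v=2\alpha\nu^2$, $y=\nu/\bar\omega$ and $H_V=(2|\omega|^2-1)\alpha$. Define $\mu\in i\mathbb R$, $\gamma_\pm$ and $d$ by*
$$e^{2\pi i\mu}=\nu^2e^{2\pi i\alpha}+|\omega|^2e^{-2\pi i\alpha},\quad \gamma_\pm=\frac{\Gamma(1+\mu\pm\alpha)}{\Gamma(1\pm2\alpha)}x^{\pm\alpha-\mu},\quad d=\frac{|x|}2+\arg(\gamma_+\gamma_-).$$
*As $x\to+i\infty$, up to $O(1/x)$,*
$$(f_0,g_0)=(\omega\gamma_-,\nu\gamma_+),\qquad e^{x/2}(f_1,g_1)=(\omega\bar\gamma_-,\nu\bar\gamma_+), \tag{9}$$
$$u=e^{-2id},\qquad y=\frac{\nu\gamma_+}{\bar\omega\bar\gamma_-},\qquad \hat u=e^{i\arg(\gamma_-/\gamma_+)}\Big(\cos d-\frac{i\mu}\alpha\sin d\Big).$$
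*Up to $O(x^{-2})$,*
$$H_V=-\mu+\frac{2(\mu^2-\alpha^2)}x,\qquad v=\alpha+\mu-\frac{2(\mu^2-\alpha^2)}x\cos2d. \tag{10}$$

**What is new.** The new ingredient is to integrate in the separation of the endpoints, at fixed large $\kappa$. The case $r>2$, formula (5) and the improved errors are also new.

Sections 2–5 derive Theorems A and B from the classical scalar connection formula. Section 6 proves that formula too, so no Painlevé asymptotics are imported. Section 7 is needed only for Theorem C. No result of [DXZ] is used.

The resolvent calculus of Section 2 follows Tracy and Widom [TW]; see also [Bo]. Sections 6 and 7 are real-line versions of the direct monodromy method [FIKN]. Matching Airy with Kummer functions has a Riemann–Hilbert counterpart in [BCI].

## 2. Exact equations

The operator with kernel $\operatorname{Ai}(\xi+\eta)$ on $L^2(\mathbb R)$ is unitary, being a reflection composed with a unimodular Fourier multiplier. After translating the $j$th component by $s_j$, the operator $K$ is a compression of its tensor product with $C$. Hence $\|K\|\le\|C\|<1$.

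Write $R_\pm=(1\mp K)^{-1}-1=E\pm Q$. Since $R_\pm=\pm K+K(1\mp K)^{-1}K$, these operators are trace class with smooth kernels. The kernels and their derivatives decay superexponentially in $\xi,\eta$, and as $\vec s\to+\infty$. Define the Hermitian matrices $q=Q(0,0)$ and $p=E(0,0)$.

We work on the plane $\mathbf s=sI+\delta T$. A prime denotes $\frac12D=\frac12\partial_s$ at fixed $\delta$.

**Lemma 1.** *We have $\beta=-q$, $H_{II}=ip$, and*
$$q''=\{\mathbf s,q\}+2q^3,\qquad p'=-q^2, \tag{11}$$
$$D\ln\mathcal F=2\operatorname{tr}p,\qquad \partial_\delta\ln\mathcal F=2\operatorname{tr}Tp, \tag{12}$$
$$\partial_\delta q=\{T,q'\}+[[T,p],q], \tag{13}$$
$$\partial_\delta(\delta p)=q'^2-2sq^2-q^4-\delta\{q,\{T,q\}\}. \tag{14}$$

*Proof.* For kernels $J_1,J_2$ write $J_1\diamond J_2=J_1(\xi,0)J_2(0,\eta)$. The operation $\mathcal DJ=\partial_\delta J-TJ_\xi-J_\eta T$ annihilates $K$. Integration by parts gives
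$$\mathcal D(KJ)=K\mathcal DJ-K\diamond TJ,\qquad (KJ)_\xi=-KJ_\xi-K\diamond J .$$
Apply these to $R_\pm=\pm K\pm KR_\pm$, and use $K_\xi=K_\eta$. This gives
$$\mathcal DR_\pm=-R_\pm\diamond TR_\pm,\qquad \partial_\xi R_\pm+\partial_\eta R_\mp=R_\mp\diamond R_\pm . \tag{15}$$
Taking $T=I$ and forming sums and differences, we get
$$\begin{gathered}
Q_\xi=Q'+E\diamond Q,\qquad Q_\eta=Q'+Q\diamond E,\\
E'=-Q\diamond Q,\qquad E_\xi+E_\eta=E\diamond E-Q\diamond Q.
\end{gathered} \tag{16}$$
In particular $p'=-q^2$. At $\xi=\eta=0$, (15) and (16) give
$$\partial_\delta q=T(q'+pq)+(q'+qp)T-pTq-qTp,$$
which is (13). Formula (12) follows from
$$\partial_\delta\ln\det(1\mp K)=-\operatorname{Tr}T(\partial_\xi+\partial_\eta)R_\pm=\operatorname{tr}TR_\pm(0,0).$$

Next let $f=Q(\cdot,0)$ and $g=E(\cdot,0)$, so that $f=k+Kg$ and $g=Kf$. Put
$$a=f_{\xi\xi}-\xi f-\{\mathbf s,f\},\qquad b=\xi g+[\mathbf s,g].$$
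The Airy equation $k_{\xi\xi}=\xi k+\{\mathbf s,k\}$ gives $a=Kb$. After two integrations by parts it also gives $Ka=b+k_\xi q-kf_\xi(0)$. Eliminating $b$ yields
$$a=gf_\xi(0)-E_\eta(\cdot,0)\,q .$$
By (16), $f_\xi=f'+gq$ and $g'=-fq$, so $f_{\xi\xi}=f''-fq^2+gq'+g_\xi q$. Substituting, and using the last identity in (16), we obtain
$$f''=\xi f+\{\mathbf s,f\}+2fq^2. \tag{17}$$
Setting $\xi=0$ completes (11). The behaviour at $+\infty$ now identifies $\beta=-q$ and $H_{II}=ip$.

Finally, $\delta[T,p]=[q,q']$, since by (11) both sides have derivative $[q^2,\mathbf s]$, and both vanish at $s=+\infty$. Using this, (11) and (13), both sides of (14) have derivative
$$-q^2-\delta\{q,\{T,q'\}\}+[q^2,[q,q']].$$
They too vanish at $s=+\infty$. ∎

## 3. The scalar case

Let $r=1$, $\delta=0$ and $z=\sqrt{\kappa/2}\,(q+iq'/\kappa)$. By (14),
$$p=q'^2+\kappa^2q^2-q^4=2\kappa|z|^2-q^4 .$$

**Lemma 2.** *As $s\to-\infty$,*
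$$z=z_1+O(\kappa^{-3}),\qquad 2p=4\kappa\rho_1+\kappa^{-2}(\operatorname{Im}z_1^2-3\rho_1^2)+O(\kappa^{-5}).$$

*Proof.* We have $p=\langle k,(1-K^2)^{-1}k\rangle=O(\|k\|_2^2)=O(\kappa)$. So $q^2\neq\kappa^2/2$ for large $\kappa$, as equality would force $p\ge\kappa^4/4$. Since $p'=-q^2$, we cannot have $q^2>\kappa^2/2$ for all large $\kappa$. Hence eventually $q^2<\kappa^2/2$, which gives $\kappa|z|^2\le p$. Thus $z$ is bounded.

In the variable $\theta=\frac23\kappa^3$, equation (11) reads
$$\frac{dz}{d\theta}=iz+\frac{\bar z-2i(z+\bar z)^3}{6\theta}.$$
Remove each monomial $c_{mn}z^m\bar z^n/\theta$ with $m-n\ne1$ by subtracting $c_{mn}z^m\bar z^n/(i(m-n-1)\theta)$ from $z$. The result $\tilde z=z+O(1/\theta)$ satisfies
$$\frac{d\tilde z}{d\theta}=i\Big(1-\frac{|\tilde z|^2}\theta\Big)\tilde z+O(\theta^{-2}).$$
So $|\tilde z|^2=c+O(1/\theta)$ for a constant $c$. Integrating the equation then gives, for a constant $z_\infty$,
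$$z=z_\infty e^{i(\theta-c\ln8\kappa^3)}+O(\kappa^{-3}),\qquad |z_\infty|^2=c,\qquad \frac p{2\kappa}=c+O(\kappa^{-3}). \tag{18}$$
That the leading term equals $z_1$ is the Ablowitz–Segur formula [BCLM, Theorems A and B]. We prove it from (18) in Section 6.

Now let $J=p/\kappa-qq'/(2\kappa^3)$. By (11) and $qq'=\operatorname{Im}z^2$,
$$\frac{dJ}{d\theta}=\frac4{9\theta^2}\Big(6(\operatorname{Re}z)^4+\frac34\operatorname{Im}z^2\Big).$$
Insert $z=z_1+O(1/\theta)$. The non-oscillating part of the right side is $\rho_1^2/\theta^2$. The rest has integral $O(\theta^{-2})$ over $(\theta,\infty)$. Since $J\to2\rho_1$, we get $J=2\rho_1-\rho_1^2/\theta+O(\theta^{-2})$, which is the claim for $p$. ∎

## 4. Proof of Theorem A

**The limiting system.** Given continuous unitary $G_\pm$, the matrix $\Pi$ is Hermitian. The linear equations in (2) then have anti-Hermitian coefficients and produce a new unitary pair. By Duhamel's formula, this map is a contraction in the norm $\sup_t e^{-c|t|}\|\cdot\|$ for large $c$. This gives a global solution, which is unique by Gronwall's inequality.

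The same iteration converges in a small complex disc about $t=0$. Elsewhere, (2) is an analytic differential equation for $(G_\pm,t\Pi)$. So the solution is analytic.

Since $WW^*=A_+$ and $W^*W=A_-$,
$$\dot W=-i\{T,W\}+[[T,\Pi],W],\qquad \frac d{dt}(t\Pi)=WW^*+W^*W. \tag{19}$$

**The exact system.** Fix $s$, put $\delta=t/\kappa$, and define
$$Z=\sqrt{\kappa/2}\,(q+iq'/\kappa),\qquad P=p/\kappa,\qquad Y=Z+Z^*=\sqrt{2\kappa}\,q .$$
Differentiating (13) and using (11),
$$\partial_\delta q'=\big\{T,-\kappa^2q+\delta\{T,q\}+2q^3\big\}+[[T,p],q']-[[T,q^2],q].$$
Together with (13) and (14), this gives
$$\begin{aligned}
\dot Z&=-i\{T,Z\}+[[T,P],Z]+\frac i{4\kappa^3}\Big(2\big\{T,\,t\{T,Y\}+Y^3\big\}-[[T,Y^2],Y]\Big),\\
\frac d{dt}(tP)&=ZZ^*+Z^*Z-\frac1{4\kappa^3}\Big(Y^4+2t\{Y,\{T,Y\}\}\Big).
\end{aligned} \tag{20}$$
This is (19) with a polynomial perturbation of size $\kappa^{-3}$.

**Comparison.** At $t=0$, conjugation by $U$ splits $K$ into $r$ scalar operators. So Lemma 2 gives $Z(0)=W(0)+O(\kappa^{-3})$.

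Let $e(t)=\sup_{[0,t]}\|Z-W\|$ for $t\le t_0$. As long as $e(t)\le1$, integrating the second equations of (19) and (20) and dividing by $t$ gives
$$\|P(t)-\Pi(t)\|\le c_1\big(e(t)+\kappa^{-3}\big).$$
The first equations then give
$$e(t)\le c_2\kappa^{-3}+c_2\int_0^te ,$$
with $c_1,c_2$ independent of $\kappa$. By Gronwall's inequality, $e$ never reaches $1$ when $\kappa$ is large, and
$$Z=W+O(\kappa^{-3}),\qquad P=\Pi+O(\kappa^{-3})\qquad\text{on }[0,t_0].$$
This proves (3). It also proves (5), because $\partial_t\ln\mathcal F=2\operatorname{tr}TP$ by (12).

By (11) and (12), $\partial_\delta D\ln\mathcal F=-4\operatorname{tr}Tq^2$. Hence
$$\partial_tD\ln\mathcal F=-2\kappa^{-2}\operatorname{tr}T(W+W^*)^2+O(\kappa^{-5}).$$
By (19), $\frac d{dt}\operatorname{tr}W^2=-4i\operatorname{tr}TW^2$, and therefore
$$-2\operatorname{tr}T(W+W^*)^2=\frac d{dt}\big(\operatorname{Im}\operatorname{tr}W^2-2t\operatorname{tr}T\Pi\big).$$
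Formula (4) holds at $t=0$ by Lemma 2. Integrating in $t$ proves it in general. ∎

## 5. Painlevé V and the proof of Theorem B

By (2), the matrix $X=t[T,\Pi]-i(A_+-A_-)$ satisfies $\dot X=[[T,\Pi],X]$ and $X(0)=0$. Hence
$$t[T,\Pi]=i(A_+-A_-). \tag{21}$$
Thus (2) is an isomonodromy system of Jimbo–Miwa–Môri–Sato type [JMMS], of rank $r$ with two finite poles. For $r=2$ it is Painlevé V, as we now check.

**The equations.** Put $L_0=-\alpha V_0\sigma_3V_0^{-1}$, $L_1=\alpha V_1\sigma_3V_1^{-1}$ and $M=L_0+L_1$. By (21),
$$M=e^{-x\sigma_3/4}\,t[\sigma_3,\Pi]\,e^{x\sigma_3/4}. \tag{22}$$
So $M$ is off-diagonal and $M/x$ is analytic. System (2) becomes
$$x\partial_xV_j=\big(M-\tfrac{jx}2\sigma_3\big)V_j,\qquad x\partial_xL_j=\big[M-\tfrac{jx}2\sigma_3,\,L_j\big]\qquad(j=0,1). \tag{23}$$

We have $|g_0|=|g_1|$. For $\alpha\ne0$ this holds because $M_{11}=0$, and for $\alpha=0$ it is explicit.

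Suppose $\alpha\ne0$ and $f_0g_0=0$ at some $x\neq0$. Then $L_0=-L_1$ is diagonal there, which is an equilibrium of (23). So $L_0(0)$ is diagonal and $|\omega|\in\{0,1\}$. Thus for $0<|\omega|<1$ no entry of $V_0$ or $V_1$ vanishes, and
$$L_0=\begin{pmatrix}v-\alpha&-y(v-2\alpha)\\ v/y&\alpha-v\end{pmatrix},\qquad
L_1=\begin{pmatrix}\alpha-v&yu(v-2\alpha)\\-v/(yu)&v-\alpha\end{pmatrix}.$$
Since $y$ and $yu$ are the ratios $(V_j)_{12}/(V_j)_{22}$, (23) gives
$$xy_x=M_{12}-M_{21}y^2,\qquad x(yu)_x=M_{12}-M_{21}(yu)^2-xyu,\qquad xv_x=[M,L_0]_{11}.$$
These are equations (7).

Also $M_x=-\frac12[\sigma_3,L_1]$, so $(M_{12}M_{21})_x=-xv_x$. Since $xH_V=x(\alpha-v)-M_{12}M_{21}$, it follows that
$$H_V=\frac1x\int_0^x(\alpha-v). \tag{24}$$

**Identification with [DXZ].** Define $\Phi(w,x)$ by
$$\Phi_x=\Big(\frac Mx-\frac w2\sigma_3\Big)\Phi,\qquad \Phi(w,0)=U(1-1/w)^{\alpha\sigma_3}U^{-1}. \tag{25}$$
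Then
$$\Phi=V(w,x)\,(1-1/w)^{\alpha\sigma_3}U^{-1}, \tag{26}$$
where $V$ is entire in $w$ and $V(j,x)=V_j$ by (23). Moreover
$$\Phi_w=L\Phi,\qquad L=-\frac x2\sigma_3+\frac{L_0}w+\frac{L_1}{w-1}. \tag{27}$$
Indeed, $\Phi_w-L\Phi$ vanishes at $x=0$, and by (23) it solves the differential equation in (25).

For real $w\to\pm\infty$, the $x$-equation for $e^{wx\sigma_3/2}\Phi$ has only oscillating coefficients, with factors $e^{\pm wx}$. One integration by parts gives
$$\Phi=(I+O(1/w))\,e^{-wx\sigma_3/2}. \tag{28}$$
For $x\ne0$, since $M$ is off-diagonal, (27) has a solution of the form (28) in each half-plane $\pm\operatorname{Re}w\ge0$. This is the standard existence theorem at an irregular singular point [FIKN, Ch. 1]. Comparison on the real axis shows that both solutions equal $\Phi$. So (28) holds in all directions.

Conditions (26) and (28) are the model Riemann–Hilbert problem of [DXZ, §2.2], whose solution is unique by Liouville's theorem. Hence $V_0,V_1$ are their matrices $\Phi^{(0)}_0,\Phi^{(1)}_0$, and (6) agrees with their definitions.

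**Substitution in Theorem A.** We have
$$W=e^{x\sigma_3/4}V_1\operatorname{diag}(z_1,z_2)V_0^{-1}e^{-x\sigma_3/4},$$
and multiplying out gives the entries of $\beta$. Equations (2), (24) and (22) give
$$i\Pi_{jj}=i(\rho_1+\rho_2)-2(-1)^jH_V,\qquad i\Pi_{12}=-2e^{x/2}M_{12}/x.$$
These yield the entries of $H_{II}$, and also $-2t\operatorname{tr}\sigma_3\Pi=2xH_V$.

The matrix $V_0^{-1}V_1\in SU(2)$ has diagonal $(\overline{\hat u},\hat u)$. Therefore
$$\operatorname{tr}W^2=z_1^2\,\overline{\hat u}^{\,2}+z_2^2\hat u^2+2(\mathcal K-1)z_1z_2,$$
and (4) becomes (8). For the same reason $\operatorname{tr}M^2=8\alpha^2(1-\mathcal K)$. Comparing with $\operatorname{tr}M^2=2x(\alpha-v-H_V)$ gives the formula for $\mathcal K$. ∎

## 6. The scalar connection formula

This section and the next use one explicit computation.

**Lemma 3.** *Let $\Lambda$ be a traceless $2\times2$ matrix with $\Lambda_{11}=b$ and $\Lambda\mathbf e=a\mathbf e$, where $a,b\in i\mathbb R$. Let $x\in i\mathbb R\setminus\{0\}$. The solution $\psi=\xi^a(\mathbf e+O(\xi))$ of $\psi_\xi=(-\frac x2\sigma_3+\Lambda/\xi)\psi$ on $\xi>0$ has first component*
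$$\psi_1=\mathbf e_1\,e^{-x\xi/2}\xi^b\Big[\frac{\Gamma(1+2a)}{\Gamma(1+a+b)}(-x)^{b-a}+O\Big(\frac1{|x|\xi}\Big)\Big]$$
*as $|x|\xi\to\infty$, uniformly for bounded $a,b$.*

*Proof.* Write $\psi_1=\xi^ae^{-x\xi/2}h$ and $\vartheta=\xi\partial_\xi$. Eliminating $\psi_2$ gives Kummer's equation $\vartheta(\vartheta+2a)h=x\xi(\vartheta+a-b)h$. So $h=\mathbf e_1\cdot{}_1F_1(a-b;1+2a;x\xi)$. The claim is the classical large-argument expansion of this function [DLMF, §13.7]. ∎

We now identify the constants in (18). Let $r=1$ and $\lambda=\lambda_1\ne0$; the case $\lambda=0$ is trivial. Take $f,g$ from Section 2, and put $h=f'$ and $\hat\xi=\xi-\kappa^2$. Then $\xi g=fq'-hq$, since by (16) and (17) both sides have derivative $-\xi fq$, and both vanish at $s=+\infty$. Hence
$$f_\xi=h+q\,\frac{fq'-hq}\xi,\qquad h_\xi=(\hat\xi+q^2)f+q'\,\frac{fq'-hq}\xi . \tag{29}$$
At $\xi=0$ we have $(f,h)=(q,q')$. As $\xi\to\infty$, we have $f=k+Kg\sim\lambda\operatorname{Ai}(\hat\xi)$. We compute $f$ on $1\le\xi\le2$ from each end.

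**From $\xi=0$.** The function $\psi=\sqrt{\kappa/2}\,(f+ih/\kappa)$ has $\psi(0)=z$, and on $[0,2]$
$$\psi_\xi=-i\kappa\psi+\frac i\xi\big(|z|^2\psi-z^2\bar\psi\big)+O(|\psi|/\kappa).$$
Without the last term, $(\psi,\bar\psi)$ solves the system of Lemma 3 with $x=2i\kappa$, $a=0$ and $b=i|z|^2$.

In the variable $\kappa\xi$, that system has a nilpotent residue at $0$ and bounded solutions at infinity, uniformly for bounded $z$. Its forward propagator from a point $\xi$ is therefore $O(1+\ln_+\frac1{\kappa\xi})$. By Duhamel's formula, the last term changes $\psi$ by $O(1/\kappa)$. So on $[1,2]$,
$$\sqrt{\kappa/2}\,f=\operatorname{Re}\Big[z\,\frac{e^{\pi c/2}(2\kappa\xi)^{ic}}{\Gamma(1+ic)}\,e^{-i\kappa\xi}\Big]+o(1). \tag{30}$$

**From $\xi=\infty$.** Eliminate $h$ from (29), using $qq'=O(1)$ and $q^2=O(1/\kappa)$. For $\xi\ge1$, the function $\tilde f=(1-q^2/\xi)^{-1/2}f$ satisfies
$$\tilde f_{\xi\xi}=\big(\hat\xi+p/\xi+O(\xi^{-2})\big)\tilde f .$$
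We absorb $p/\xi$ by the change of variable
$$\zeta=\hat\xi+n,\qquad n=p\int_0^1\frac{d\sigma}{\kappa^2+\hat\xi\sigma^2},\qquad\text{for which}\quad n+2\hat\xi n_\xi=\frac p\xi .$$
The denominator is at least $\max(\xi,\kappa^2(1-\sigma))$ if $\xi\le\kappa^2$, and at least $\max(\kappa^2,\xi\sigma^2)$ otherwise. Hence
$$n=O(\xi^{-1/2}),\qquad \partial_\xi^jn=O\big(\xi^{-j}(\kappa^2+\xi)^{-1/2}\big)\quad(j=1,2,3).$$
It follows that $\zeta\zeta_\xi^2=\hat\xi+p/\xi+O(\xi^{-2})$, and that $\chi=\zeta_\xi^{1/2}\tilde f$ solves
$$\chi_{\zeta\zeta}=(\zeta+\epsilon)\chi,\qquad \epsilon=O(\xi^{-2}),\qquad \int_{\xi\ge1}\frac{|\epsilon|\,d\zeta}{\sqrt{1+|\zeta|}}=O(1/\kappa).$$
By the usual Volterra iteration for the Airy equation [O, Ch. 11], the decaying solution is a multiple of one that is asymptotic to $\operatorname{Ai}(\zeta)$ at $+\infty$ and equals $\operatorname{Ai}(\zeta)+O(\kappa^{-1}|\zeta|^{-1/4})$ for $\zeta\le-1$.

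The integral defining $n$ is elementary. As $\xi\to\infty$, $n\sqrt{\hat\xi}\to\pi p/(2\kappa)$, so the multiple is $\lambda e^{\pi p/(2\kappa)}$. On $[1,2]$, $n\sqrt{-\hat\xi}=c\ln(4\kappa^2/\xi)+o(1)$. The asymptotics of $\operatorname{Ai}$ at $-\infty$ now give, on $[1,2]$,
$$\sqrt{\kappa/2}\,f=\frac{\lambda e^{\pi c}}{\sqrt{2\pi}}\cos\Big(\theta-\kappa\xi-c\ln\frac{4\kappa^2}\xi-\frac\pi4\Big)+o(1). \tag{31}$$

**Matching.** Comparing (30) and (31) over a period of the oscillation gives
$$z_\infty=\frac{\lambda}{\sqrt{2\pi}}\,e^{\pi c/2-i\pi/4}\,\Gamma(1+ic).$$
In particular $c=|z_\infty|^2>0$. Since $|\Gamma(1+ic)|^2=\pi c/\sinh\pi c$, taking moduli gives $\lambda^2=1-e^{-2\pi c}$, that is, $c=\rho_1$. Taking arguments gives the phase in (1). This completes the proof of Lemma 2, and so of Theorems A and B. ∎

## 7. Proof of Theorem C

Analyticity, the imaginary values of $v$ and $H_V$, and the values at $0$ follow from Section 5 and $V_j(0)=U$. It remains to treat $x\to+i\infty$.

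**Form of the asymptotics.** Call a function *slow* if it is bounded with derivative $O(1/x)$. Write "osc" for a sum of terms $e^{\pm x}\cdot(\text{slow})$. Integration by parts gives $\int_x^{i\infty}x^{-n}\,\mathrm{osc}=O(x^{-n})$ for $n\geq 1$.

By (23), $V_0$ and $\tilde V_1=e^{x\sigma_3/2}V_1$ are slow. With $m=v-\alpha$, equations (23) and (24) give
$$\begin{gathered}
xm_x=\mathrm{osc},\qquad x^2\partial_xH_V=M_{12}M_{21}=2(\alpha^2-m^2)+\mathrm{osc},\\
x\partial_xV_0=-m\sigma_3V_0-\alpha V_0\sigma_3+\mathrm{osc},\qquad
x\partial_x\tilde V_1=m\sigma_3\tilde V_1+\alpha\tilde V_1\sigma_3+\mathrm{osc}.
\end{gathered}$$
Hence $m=\mu+O(1/x)$ for some $\mu\in i\mathbb R$, identified below. Since $H_V+m\to0$, the first formula in (10) follows. Also, $|x|^{\mu\sigma_3}V_0|x|^{\alpha\sigma_3}$ and $|x|^{-\mu\sigma_3}\tilde V_1|x|^{-\alpha\sigma_3}$ converge at rate $O(1/x)$. So it suffices to prove (9) with error $o(1)$.

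**The constants.** For $w>1$, let $\Psi_0$ solve (27) with the term $L_0/w$ deleted, and with $\Psi_0\sim V_1(w-1)^{\alpha\sigma_3}$ as $w\to1$. Then $\Psi=w^{m\sigma_3}\Psi_0$ solves $\Psi_w=(L-N)\Psi$, where
$$N=\frac{L_0-m\sigma_3}w+\frac{L_1-w^{m\sigma_3}L_1w^{-m\sigma_3}}{w-1}.$$
This matrix is off-diagonal, with $N=O(w^{-1})$ and $N_w=O(w^{-2})$ uniformly in $x$.

Both $\Psi$ and $\Phi$ are unitary. The matrix $\Psi^{-1}\Phi U$ tends to $I$ as $w\to1$, and has derivative $\Psi^{-1}N\Phi U$. For $S=\sigma_3N/x$ we have $[S,-\frac x2\sigma_3]=N$, so
$$\partial_w\big(\Psi^{-1}(I-S)\Phi U\big)=O\Big(\frac1{|x|\,w(w-1)}\Big).$$
Integrate this from $1+1/|x|$, and use $N=O(1)$ before that point. We get $\Phi U=\Psi+O(\ln|x|/|x|)$ uniformly in $w>1$.

Let $w\to\infty$ and compare first rows, using (28) and Lemma 3 with $a=\pm\alpha$ and $b=-m$. This gives the second half of (9). The first half follows by the same argument on $w<0$, with $\xi=-w$. There $L_0$ and $L_1$ exchange roles, and $x,\alpha,m$ change sign.

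By (9), $\frac{\alpha+\mu}{2\alpha}=\lim|g_0|^2=\nu^2|\gamma_+|^2\neq0$. By the reflection formula,
$$|\gamma_+|^2=\frac{\alpha+\mu}{2\alpha}\cdot\frac{e^{2\pi i\alpha}-e^{-2\pi i\alpha}}{e^{2\pi i\mu}-e^{-2\pi i\alpha}} .$$
This is the stated relation for $\mu$. Substituting (9) in (6) gives $u$, $y$ and $\hat u$. The expansion of $v$ follows from
$$v=\alpha-H_V-(m^2-\alpha^2)(u+u^{-1}-2)/x .\qquad ∎$$

**The remaining parameters.** For $\alpha=0$ or $|\omega|\in\{0,1\}$, the matrices $V_j$ are explicit and (9), (10) hold exactly. For $|\omega|\in\{0,1\}$ they do not determine $u$, and $v-\alpha=\mu$ is constant. In that case put $h={}_1F_1(2\mu;1;-x)$. It satisfies $xh_x=2\mu(e^{-x}\bar h-h)$ on $i\mathbb R$, so it has no zeros there. Then $u=e^{-x}\bar h/h$ is a pole-free solution of the first equation in (7), with $u(0)=1$ and $u=e^{-2id}+O(1/x)$.
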